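# Topological wave functions and vanishing cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The holomorphic anomaly equations can be written as a holomorphic heat equation, whose solutions are formally matrix elements between a state and a vacuum. We make this a statement about convergent functions, valid for any special geometry. (i) An explicit operator conjugates the heat equation to the Airy system of the Yukawa cubic. As a result, branched solutions obeying a natural growth bound correspond one-to-one to $\mu$-tuples of perturbative expansions with Gevrey ($(2g)!$) growth, where $\mu$ counts vanishing cycles of the cubic. The correspondence is modular covariant and preserves the Borel radius. (ii) For a smooth cubic in $n$ variables, $\mu=2^n$, every local holomorphic solution is a sum of matrix elements, and we classify the modular solutions that are entire on phase space. For the magical supergravities, $\mu=1$.

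## 1 Introduction

Topological string theory computes F-terms in Calabi–Yau compactifications, and the anomaly equations of Bershadsky–Cecotti–Ooguri–Vafa (BCOV) [2] remain the main tool for reaching high genus. Following [3, 4], one reads them as saying that the partition function is a single quantum state, written in a polarization that moves with the background. Günaydin, Neitzke and Pioline (GNP) [1] sharpened this reading in two steps. They brought the equations to the holomorphic form

$$H_i\Psi:=\Big[\partial_{t^i}-\frac{\mathrm i}{2}C_{ijk}(t)\,\partial_{y_j}\partial_{y_k}+y_i\,\partial_w\Big]\Psi(t,y,w)=0,\qquad i=1,\dots,n. \tag{1.1}$$

Then, for moduli spaces that are symmetric tube domains, they identified the general solution with a matrix element in the Schrödinger–Weil representation,

$$\Psi=\langle\Psi|\exp(y_I\hat p^I)\exp(t^iT_i)|\Omega\rangle_0 . \tag{1.2}$$

The second step is formal, since the vacuum is not normalizable and the polarization is indefinite. It does not say which states give functions, or which functions come from states. We address both questions here, with no symmetry assumption.

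The ordinary heat equation suggests what to look for. A holomorphic solution of $\partial_t\theta=\partial_y^2\theta$ is fixed by two free functions, $\theta(t,0)$ and $\partial_y\theta(t,0)$, and is entire in $y$. For modular data this gives the Cohen–Kuznetsov series [11]. In (1.1), the operator $\partial_y^2$ is replaced by the gradient of the Yukawa cubic

$$N_t(\xi)=-\frac{\mathrm i}{6}C_{ijk}(t)\,\xi^i\xi^j\xi^k ,$$

so the number two should be replaced by an invariant of that cubic. The invariant is

$$\mu(t)=\dim\widetilde H_{n-1}(Y_t,\mathbb C),\qquad Y_t=\{N_t=-1\}\subset\mathbb C^n .$$

In Section 2 we show that each vanishing cycle $\sigma\in\widetilde H_{n-1}(Y_t)$ supplies a contour for the matrix element, and that these contours give all solutions in a natural class (Theorem 1). The coordinate $w$ becomes the Borel variable dual to the inverse string coupling. In particular, the wave function converges for $0<|w|<r$, with the appropriate bound, exactly when the genus expansion has Borel radius at least $r$. We also prove that the correspondence commutes with changes of symplectic frame (Theorem 2).

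In Section 3 we assume that the cubic is smooth, which for $n=1$ only means $C_{111}\neq0$. We obtain all local holomorphic solutions (Theorem 3), and all entire modular solutions over a Stein moduli space (Theorem 4). In Section 4 we return to symmetric domains, where the one-to-one correspondence proposed by GNP holds in the magical cases but not in all the others. Section 5 discusses what remains open, and the Appendix contains two estimates.

We do not compute the amplitudes $F_g$, nor prove that they obey a $(2g)!$ bound on a compact threefold. That bound is expected from the resurgence program [8]. None of our theorems depends on it.

The correspondence between states and solutions has been developed for formal series in [4, 5, 6]. Recently Douaud and Kashani-Poor [7] made the wave function transformation rigorous, and proved that it preserves a class of resurgent series together with their Borel singularities. These works do not classify convergent solutions, and the multiplicity $\mu$ does not appear in them. An Airy equation for a scaling limit of the partition function was found in [9]. Our use of Borel-plane operators to reach an Airy normal form is modeled on exact WKB analysis [10], and the use of vanishing cycles as contours goes back to Pham [12].

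## 2 The heat equation revisited

### 2.1 States and matrix elements

Let $F(X)=(X^0)^2f(t)$, with $t^i=X^i/X^0$, be any prepotential holomorphic near $t_0$. Put $\tau_{IJ}=\partial_I\partial_JF$, $C_{ijk}=\partial_i\partial_j\partial_kf$ and $w=y_0+t^iy_i$. Throughout, $K$ denotes a constant that may change from line to line.

The plane waves $\exp(\frac{\mathrm i}{2}p\tau p+p^Iy_I)$ solve (1.1). For cubic $f$ they are the real-polarized form of the ket in (1.2). Writing the bra as $e^{-\mathrm iF(p)}Z(p)$, we are led in general to

$$\int d^{n+1}p\;e^{-\mathrm iF(p)}Z(p)\,\exp\Big(\frac{\mathrm i}{2}p\tau p+p^Iy_I\Big). \tag{2.1}$$

Set $p=\lambda^{-1}(1,t)+(0,\xi)$. The total exponent in (2.1) is then $w/\lambda+\xi\cdot y+\lambda^{-2}R(t,\lambda\xi)$, where

$$R(t,u)=-\mathrm i\Big[f(t+u)-f(t)-u^i\partial_if(t)-\tfrac12u^iu^j\partial_i\partial_jf(t)\Big]=N_t(u)+O(u^4).$$

A **state** of exponent $b\in\mathbb R/\mathbb Z$ is a formal series

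$$Z=\sum_{k\ge0}Z_k(t)\lambda^{b+k},$$

with coefficients holomorphic on a common neighborhood of $t_0$. We view it as a function of $p=\lambda^{-1}(1,t)$. It has **radius at least $r$** if, for each $\rho<r$, a bound $|Z_k|\le Kk!\rho^{-k}$ holds on some neighborhood of $t_0$.

The topological string provides such a state. Its real-polarized wave function is

$$e^{\mathrm iF}\lambda^b\exp\sum_{g\geq1}\lambda^{2g-2}F_g(t),$$

with $b$ fixed by the Euler number. The substitution $p\to\mathrm ip$ turns this into a bra $e^{-\mathrm iF}Z$ transforming in the dual representation. (GNP use the Hermitian conjugate instead, which leads to an expansion at large $w$.)

This $Z$ has radius at least $r$ exactly when $|F_g|\le K(2g)!\rho^{-2g}$ near $t_0$ for each $\rho<r$. Indeed, products become convolutions in the Borel plane, and the $k$-th convolution power of a function bounded by $K$ on $|w|\le\rho$ is bounded by $K^k\rho^{k-1}/(k-1)!$. So $\exp$ and $\log$ preserve the radius.

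### 2.2 Formal and convergent solutions

Fix $a\in\mathbb R$. We use formal series

$$\Phi=\sum_{\alpha\in\mathbb N^n}\ \sum_{m\in a+\mathbb Z}\Phi_{\alpha,m}(t)\frac{y^\alpha}{\alpha!}\lambda^m$$

in which the **weight** $|\alpha|+3m$ is bounded below. The integral over $p^0$ in (2.1) is defined by Hankel's formula, that is, by the Borel transform

$$\mathcal B\lambda^m=\frac{w^{m-1}}{\Gamma(m)} .$$

This map turns $\lambda^{-1}$ into $\partial_w$, and it is injective for $a\notin\mathbb Z$. On formal series, (1.1) becomes

$$H_i=\partial_{t^i}+\mathcal A_i,\qquad \mathcal A_i=\lambda^{-1}y_i+(\partial_iN_t)(\partial_y).$$

Here $\partial_iN_t$ is the derivative of the cubic in its argument. The Airy operators $\mathcal A_i$ lower the weight by 2 and contain no $t$-derivatives.

A solution of (1.1) is of **class $(a,r)$** if $w^{-a}\Psi$ is single-valued and the following holds for each $\rho<r$. For $t$ near $t_0$, $y\in\mathbb C^n$ and $0<|w|\le\rho$, the function $\Psi$ is holomorphic and

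$$|w^{-a}\Psi|\le K|w|^{-K}\exp\big(K|y|^3/|w|\big). \tag{2.2}$$

The exponent in this bound is invariant under the scaling defined by the weight.

### 2.3 Reduction to the Airy system

Let $u^i=\lambda\partial_{y_i}$, and define

$$\mathcal U=e^{E(t,u)/\lambda^2}\,e^{u\cdot\partial_t},\qquad E(t,u)=R(t,u)-N_{t+u}(u).$$

The operators $u^i$ commute with $t$ and $\partial_t$ and raise the weight by 2. Since $E=O(u^4)$, the operator $\mathcal U$ is well defined and equals 1 up to terms that raise the weight:

$$\mathcal U=1+\lambda\,\partial_{y_i}\partial_{t^i}+\frac{\mathrm i}{8}\lambda^2\,\partial_iC_{jkl}\,\partial_{y_i}\partial_{y_j}\partial_{y_k}\partial_{y_l}+\cdots$$

Its inverse has the same form, $\mathcal U^{-1}=e^{-E(t-u,u)/\lambda^2}e^{-u\cdot\partial_t}$.

**Lemma 1.** $H_i\,\mathcal U=\mathcal U\,\mathcal A_i$.

*Proof.* Put $T=e^{u\cdot\partial_t}$ and $D_i=\partial_{t^i}+\lambda^{-1}y_i$. For any power series $h(t,u)$ in $u$,

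$$[D_i,h]=(\partial_{t^i}-\partial_{u^i})h,\qquad T\,h(t,u)=h(t+u,u)\,T,\qquad D_iT=T\lambda^{-1}y_i .$$

The derivative $\partial_{t^i}-\partial_{u^i}$ keeps $t+u$ fixed. Applied to $R$ it gives $-(\partial_iN_t)(u)$, and therefore

$$(\partial_{t^i}-\partial_{u^i})E=(\partial_iN_{t+u})(u)-(\partial_iN_t)(u).$$

Since $H_i=D_i+\lambda^{-2}(\partial_iN_t)(u)$, we obtain

$$H_i\,\mathcal U=e^{E/\lambda^2}\big[D_i+\lambda^{-2}(\partial_iN_{t+u})(u)\big]T=e^{E/\lambda^2}\,T\big[\lambda^{-1}y_i+\lambda^{-2}(\partial_iN_t)(u)\big]=\mathcal U\mathcal A_i .\qquad\square$$

The heat equation is thus equivalent to a system that can be solved separately at each $t$.

### 2.4 Vanishing cycles

Because $\mathcal A_i$ is homogeneous, we may solve $\mathcal A_i\Theta=0$ one weight at a time. A series of weight $\nu$ can be written $\lambda^{\nu/3}M(e^{\xi\cdot y/\lambda^{1/3}})$, with $M$ a linear functional on $\mathbb C[\xi]$. It is a solution precisely when

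$$M(\partial_iP+P\,\partial_iN_t)=0\quad\text{for all polynomials }P\text{ and all }i. \tag{2.3}$$

So $M$ is a functional on the top cohomology of the complex $(\Omega^\bullet,d+dN_t\wedge)$ of polynomial forms.

Dimca and Saito [13] proved that, for a nonconstant polynomial on $\mathbb C^n$, the $(k+1)$-st cohomology of this complex is the $k$-th reduced cohomology of the general fiber. All nonzero fibers of $N_t$ are isomorphic, so (2.3) has $\mu(t)$ independent solutions. If $N_t=0$, there are none, and $\mu=0$.

For $\sigma\in\widetilde H_{n-1}(Y_t)$, let $\operatorname{cone}\sigma$ be the cone over $\sigma$ with vertex at the origin. Set

$$M_\sigma(P)=\int_{\operatorname{cone}\sigma}P\,e^{N_t}\,d^n\xi .$$

This satisfies (2.3) by Stokes' theorem. If $P$ is homogeneous of degree $k$, radial integration gives

$$M_\sigma(P)=\tfrac13\,\Gamma\big(\tfrac{k+n}{3}\big)\int_\sigma P\,\omega ,$$

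where $\omega$ is the contraction of $d^n\xi$ with the Euler vector field. The form $\omega$ vanishes nowhere on the smooth affine variety $Y_t$, so the $P\omega$ span its algebraic top forms. These separate homology classes, by Grothendieck's algebraic de Rham theorem. Hence $\sigma\mapsto M_\sigma$ is injective, and by the dimension count it is a bijection onto the solutions of (2.3).

For $t$ near $t_0$ we keep the cone chosen at $t_0$, on which $\operatorname{Re}N_t\le-|\xi|^3/K$. The moments are then holomorphic in $t$, and

$$|M_\sigma(\xi^\alpha)|\le K^{|\alpha|+1}\,\Gamma(1+|\alpha|/3). \tag{2.4}$$

Independent functionals remain independent nearby, so $\mu(t)$ is lower semicontinuous. It is also bounded in terms of $n$ [14]. Thus $\mu$ is locally constant on a dense open set, whose points we call **regular**.

At a regular point, choose a basis $\sigma_1,\dots,\sigma_\mu$ of eigenvectors for the map $\xi\to e^{2\pi\mathrm i/3}\xi$, with eigenvalues $e^{2\pi\mathrm ic_A/3}$. Then $M_{\sigma_A}(\xi^\alpha)=0$ unless $|\alpha|+n\equiv c_A\pmod 3$. Define

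$$\mathrm{Ai}_\sigma=\sum_\alpha M_\sigma(\xi^\alpha)\frac{y^\alpha}{\alpha!}\lambda^{-(|\alpha|+n)/3}.$$

Some $\mu\times\mu$ minor of the moments is invertible near $t_0$. It follows that every formal solution of the Airy system is uniquely

$$\Theta=\sum_{A=1}^\mu Z_A(t,\lambda)\,\mathrm{Ai}_{\sigma_A}, \tag{2.5}$$

where $Z_A$ is a state of exponent $a+c_A/3$.

### 2.5 The general solution

We can now give (2.1) a meaning:

$$\Phi_\sigma[Z]=\int_{\operatorname{cone}\sigma}d^n\xi\;e^{\xi\cdot y+R(t,\lambda\xi)/\lambda^2}\,Z(t+\lambda\xi,\lambda),\qquad \Psi_\sigma[Z]=\mathcal B\,\Phi_\sigma[Z].$$

The factor $e^{\lambda N_t(\xi)}$ is kept in the integrand, and everything else is expanded and integrated term by term.

**Theorem 1.** *Let $f$ be any prepotential, $t_0$ a regular point, $0<r\le\infty$ and $a\notin\mathbb Z$. The map*

$$(Z_1,\dots,Z_\mu)\longmapsto\sum_{A=1}^\mu\Psi_{\sigma_A}[Z_A] \tag{2.6}$$

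*is a bijection from tuples of states of exponents $a+c_A/3$ and radius at least $r$ onto the solutions of (1.1) of class $(a,r)$.*

*For $a\in\mathbb Z$, the same formula gives solutions holomorphic for $|w|<r$ and all $y$. For every $a$, the map $(Z_A)\mapsto\sum_A\Phi_{\sigma_A}[Z_A]$ is a bijection from unrestricted states onto formal solutions.*

*Proof.* Under the integral sign, $u$ acts as $\lambda\xi$. Thus $e^{u\cdot\partial_t}$ replaces $Z(t)e^{N_t(u)/\lambda^2}$ by $Z(t+u)e^{N_{t+u}(u)/\lambda^2}$, and $e^{E/\lambda^2}$ completes the exponent to $R/\lambda^2$. In other words,

$$\Phi_\sigma[Z]=\mathcal U\,(Z\,\mathrm{Ai}_\sigma).$$

Together with Lemma 1 and (2.5), this proves the formal statement.

For convergence, write $[x]=\Gamma(1+x/3)$. Choose a lower bound $d_0\in3a+\mathbb Z$ for the weight, and put $d=|\alpha|+3m-d_0$. Say that $\Phi$ has radius at least $r$ if, for each $\rho<r$,

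$$|\Phi_{\alpha,m}|\le K^{|\alpha|+1}\,[\,|\alpha|\,]\,[d]\,\rho^{-d/3} \tag{2.7}$$

near $t_0$. Polynomial factors in $d$ can be absorbed by decreasing $\rho$, so the choice of $d_0$ is immaterial.

The $k$-th term of $Z_A$ contributes to (2.5) at $d=3k+\text{const}$, where $[d]$ equals $k!$ up to such a factor. By (2.4), $\Theta$ has radius at least $r$ if all the $Z_A$ do. The converse follows by inverting the minor.

By Lemma 2 in the Appendix, $\Theta$ has radius at least $r$ if and only if $\Phi=\mathcal U\Theta$ does. By Lemma 3, for $a\notin\mathbb Z$ the map $\mathcal B$ identifies such series with the functions satisfying (2.2). Since $\mathcal B$ is injective, it identifies solutions with solutions. The last part of Lemma 3 covers $a\in\mathbb Z$. $\square$

### 2.6 Modularity

Let $\gamma=\left(\begin{smallmatrix}\mathsf a&\mathsf b\\ \mathsf c&\mathsf d\end{smallmatrix}\right)$ be a symplectic change of frame. Assume that both frames provide special coordinates near $t_0$, and put $J=\mathsf c\tau+\mathsf d$. Solutions transform like Riemann theta series [1]:

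$$(T_\gamma\Psi)(t',J^{-T}y)=(\det J)^{1/2}\,e^{-\frac{\mathrm i}{2}yJ^{-1}\mathsf c\,y}\,\Psi(t,y). \tag{2.8}$$

In this formula $y$ has all $n+1$ components.

States transform by the formal Gaussian integral $W_\gamma$ of [5, 6, 7]. This is an invertible map of the form

$$(W_\gamma Z)(Jp)=(\det J)^{-1/2}\Big(Z+\sum_{k\ge1}D_kZ\Big)(p),$$

where $D_k$ is a differential operator homogeneous of degree $-2k$ in $p$.

Both $T_\gamma$ and $W_\gamma$ implement the linear action of $\gamma$ on the Heisenberg generators. These generators are

$$\hat p^I=\partial_{y_I},\quad \hat q_I=\tau_{IJ}\partial_{y_J}-\mathrm iy_I\quad\text{on solutions},$$

$$\hat p^I=p^I,\quad \hat q_I=\partial_IF+\mathrm i\,\partial_{p^I}\quad\text{on states}.$$

Termwise integration by parts in (2.1) shows that $Z\mapsto\Psi_\sigma[Z]$ intertwines the two actions.

Since $J$ maps the line through $(1,t)$ to the line through $(1,t')$, the relation $p'=Jp$ takes the form

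$$p'^0=p^0/\kappa+\ell\cdot\xi,\qquad \xi'=L\xi .$$

Dually, $w'=\kappa w$ and $y_i=(L^Ty')_i+\ell_iw'$. The coupling $C_{IJK}=\partial_I\tau_{JK}$ transforms as a tensor, so $\kappa N'_{t'}(L\xi)=N_t(\xi)$. Hence $\sigma'=\kappa^{1/3}L\sigma$ is a vanishing cycle in the new frame. All powers of $\kappa$ are defined by one choice of $\log\kappa$.

**Theorem 2.** $T_\gamma\Psi_\sigma[Z]=\Psi_{\sigma'}[W_\gamma Z]$.

*Proof.* Take $a\notin\mathbb Z$ first. The map $T_\gamma$ acts on formal solutions without lowering the weight. By Theorem 1 it induces a $\mu\times\mu$ matrix of operators on states. Let $S$ be one of its entries, composed with $W_\gamma^{-1}$.

The operator $S$ commutes with the Heisenberg generators. Each coefficient of $SZ$ is a finite sum of derivatives of coefficients of $Z$. Commuting with $p^0$ and with $t^i=p^i/p^0$ therefore forces $S$ to be multiplication by a series in $\lambda$. Commuting with the $\hat q_I$ forces this series to be constant.

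The constants can be read off at lowest weight. There we may drop $\ell$, the Gaussian in (2.8), the $D_k$, and the terms of $R$ beyond the cubic. The two integrals (2.1) then differ by the linear substitution $p'^0=p^0/\kappa$, $\xi'=L\xi$. It maps $\sigma$ to $\sigma'$ and has Jacobian $\det L/\kappa=\det J$. Combined with the factor $(\det J)^{-1/2}$ in $W_\gamma$, this gives the factor $(\det J)^{1/2}$ in (2.8).

Finally, replace $Z$ by $\lambda^\epsilon Z$. Each coefficient on either side is continuous in $\epsilon$, so the identity extends to $a\in\mathbb Z$. $\square$

A monodromy-invariant genus expansion of positive radius thus gives convergent functions $\Psi_\sigma[Z]$ near $w=0$. They transform by (2.8), up to the monodromy of the vanishing cycles and of the branch of $w^a$.

## 3 The holomorphic anomaly for smooth Yukawa couplings

Suppose now that $dN_t$ vanishes only at the origin, for $t$ in a small polydisc $U$. The Jacobian ring $\mathcal J_t=\mathbb C[\xi]/(\partial_iN_t)$ is then a complete intersection of $n$ quadrics, and its part $\mathcal J^k_t$ of degree $k$ has dimension $\binom nk$. By Milnor's theorem [14], $\mu=\dim\mathcal J_t=2^n$. In particular, all points of $U$ are regular.

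Choose monomials $\xi^\beta$, $\beta\in\mathbf B$, that form a basis of $\mathcal J_t$ throughout $U$. Relation (2.3) trades $P\partial_iN_t$ for a polynomial of lower degree, so a solution of (2.3) is determined by the $M(\xi^\beta)$. As there are $2^n$ independent solutions, these values are arbitrary.

### 3.1 The Cauchy problem

**Theorem 3.** *(a) Let $s:U\to\mathbb C^n$ be holomorphic and let $D\subset U\times\mathbb C$ be open. For arbitrary holomorphic functions $g_\beta(t,w)$ on $D$, $\beta\in\mathbf B$, there is a unique solution of (1.1) near $y=s(t)w$ with*

$$\partial_y^\beta\Psi\big|_{y=s(t)w}=g_\beta .$$

*It extends holomorphically to $D\times\mathbb C^n$.*

*(b) Every solution holomorphic near $(t_0,0,0)$ has the form (2.6), with $a=0$ and states of positive radius.*

The translations $\Psi\mapsto\Psi(t,y+c,w+c\cdot t+c_0)$ preserve (1.1), so (b) describes every local holomorphic solution at any point of phase space.

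*Proof. Uniqueness.* Put $\tilde y=y-sw$ and $\Psi_\alpha=\partial_{\tilde y}^\alpha\Psi|_{\tilde y=0}$. Equation (1.1) reads

$$(\partial_iN_t)(\partial_{\tilde y})\Psi=-\Big[\partial_{t^i}-w\,(\partial_is_j)\,\partial_{\tilde y_j}+(\tilde y_i+s_iw)(\partial_w-s_j\partial_{\tilde y_j})\Big]\Psi . \tag{3.1}$$

Every monomial is a combination of basis monomials of the same degree, plus an element $\sum_iP_i\partial_iN_t$. Fix such decompositions up to degree $n+1$, where $\mathcal J_t$ vanishes. Obtain the others by multiplying those of degree $n+1$ by monomials.

For $|\alpha|=k$, equation (3.1) then expresses $\Psi_\alpha$ as a sum of boundedly many terms. Each is a holomorphic coefficient, locally bounded uniformly in $k$, times one of the following:

1. a Cauchy datum, or some $\Psi_{\alpha'}$ with $|\alpha'|=k-1$;
2. $\partial_t$, $w\partial_w$, or an integer at most $k$, applied to some $\Psi_{\alpha'}$ with $|\alpha'|=k-2$;
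3. an integer at most $k$ times some $\partial_w\Psi_{\alpha'}$ with $|\alpha'|=k-3$.

This recursion determines all the $\Psi_\alpha$ from the data.

*Convergence.* Iterating writes $\Psi_\alpha$ as a sum of at most $K^k$ words applied to the data. A word with $l$ steps of the second kind and $j$ of the third has $2l+3j\le k$. Estimate its derivatives by Cauchy's inequality, on nested polydiscs with gaps of order $1/k$. The word is bounded by $K^kk^{l+2j}\le K^kk^{2k/3}$, so

$$|\Psi_\alpha|/\alpha!\le K^kk^{-k/3}.$$

The Taylor series is therefore entire in $y$.

If the data are $w^a$ times functions with at most a pole at $w=0$, take gaps of order $|w|/k$ in the $w$-direction. The estimate acquires a factor $|w|^{-K-k/3}$, and summing over $\alpha$ gives (2.2).

*Existence.* We first observe that formal solutions realize arbitrary formal Cauchy data, uniquely. For the Airy system at $y=0$, this is the freedom of the $M(\xi^\beta)$. Both $\mathcal U$ and the shift $y=\tilde y+sw$ equal the identity up to higher weight, so the observation follows by induction on the weight.

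Now define $\Psi$ from the $g_\beta$ by the recursion. Each Taylor coefficient of $H_i\Psi$ is a linear differential operator applied to the data, with coefficients polynomial in $w$. By the observation, these operators annihilate all data of the form $g(t)w^{m+1/2}$, $m\in\mathbb Z$. They therefore vanish identically, which proves (a).

*Part (b).* Take $s=0$, and suppose that the data of $\Psi$ converge for $|w|<r$. Write $g_\beta=\mathcal B\hat g_\beta$, where $\hat g_\beta$ is a series in positive integer powers of $\lambda$. Let $\Phi=\sum_A\Phi_{\sigma_A}[Z_A]$ be the formal solution with data $\hat g_\beta$.

The series $\lambda^{1/2}\Phi$ is also a formal solution, and the Cauchy data of its Borel transform converge for $|w|<r$. By the estimate above, this Borel transform is of class $(\frac12,r)$. Theorem 1 shows that the states $\lambda^{1/2}Z_A$, and hence the $Z_A$, have radius at least $r$. Then $\mathcal B\Phi$ is a holomorphic solution with the same data as $\Psi$, so the two coincide. $\square$

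The states in (b) are not unique, because $\mathcal B$ annihilates polynomials in $\lambda^{-1}$.

### 3.2 Modularity

Let $B$ be the quotient of an open subset of Teichmüller space by a freely acting modular group. Assume that $B$ is Stein and that the Yukawa cubic is smooth everywhere on it. The $y_I$ are fiber coordinates on a vector bundle $\mathcal E\to B$, and $w$ is the fiber coordinate on a quotient line bundle $\Lambda$.

Suppose a multiplier system for $(\det J)^{1/2}$ has been chosen, so that (2.8) defines a line bundle $\mathcal V$ on $\mathcal E$. An **entire modular solution** is a holomorphic section of $\mathcal V$ over all of $\mathcal E$ that solves (1.1). Since $B$ is Stein, there is a holomorphic linear splitting $\Lambda\hookrightarrow\mathcal E$. We fix one; locally it reads $y=s(t)w$.

**Theorem 4.** *Filter the entire modular solutions by their order of vanishing along $\Lambda$. The nonzero graded pieces are*

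$$H^0\big(\Lambda,\ \mathcal V|_\Lambda\otimes(\mathcal J^k)^*\big),\qquad k=0,\dots,n,$$

*and a solution vanishing to order $n+1$ is zero.*

*Proof.* Let $\mathcal S^k$ be the sheaf on $\Lambda$ of solutions that vanish to order at least $k$. By (3.1), the $k$-th Taylor coefficient of such a solution annihilates the Jacobian ideal. By Theorem 3(a), every functional on $\mathcal J^k$ occurs locally, and $\mathcal S^{n+1}=0$. Hence

$$\mathcal S^k/\mathcal S^{k+1}\cong\mathcal V|_\Lambda\otimes(\mathcal J^k)^* .$$

These quotients are vector bundles on the Stein manifold $\Lambda$, so their $H^1$ vanishes by Cartan's Theorem B. Descending induction gives $H^1(\mathcal S^{k+1})=0$. Every global section of the $k$-th quotient therefore lifts to a solution. $\square$

For the mirror quintic, $B$ is a sphere with three punctures, on which the Yukawa coupling has no zeros [15]. Its fundamental group is free, so multiplier systems exist, and all the bundles above are trivial. The entire modular solutions are thus parametrized by **two arbitrary holomorphic functions on $B\times\mathbb C$**.

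In this example the genus expansion can be realized with no hypothesis on its growth. Assume, as usual, that it is monodromy invariant up to constant phases, and let $\sigma$ be one of the two eigencycles. By Theorem 2, $\Psi_\sigma[Z]$ is a formal modular solution for a suitable multiplier system. Its Cauchy data are two formal series in $w$ with coefficients holomorphic on $B$.

The Borel–Ritt theorem with parameters supplies holomorphic functions on $B\times\{|\arg w|<\pi\}$ having these asymptotic expansions as $w\to0$. Theorem 3(a) turns them into an exact modular solution on that domain. Each of its Taylor coefficients in $y$ is a differential operator applied to the data, so it is asymptotic to the corresponding coefficient of $\Psi_\sigma[Z]$. This solution is not unique.

## 4 The holomorphic anomaly for symmetric tube domains

We return to the models of GNP, in which $f$ is the cubic norm of a Euclidean Jordan algebra. The cubic $N_t$ is constant, so every point is regular and $\mathcal U=e^{\lambda\partial_y\cdot\partial_t}$. The multiplicities are as follows.

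| Jordan algebra | Homotopy type of $Y_t$ | $\mu$ |
|---|---|---|
| $\mathbb R$ | three points | 2 |
| $\mathbb R\oplus\Gamma_{k-1,1}$, $k\ge2$ | $(S^1\times S^{k-1})/\pm1$ | 1 for $k$ even, 0 for $k$ odd |
| $\mathrm{Herm}_3(\mathbb R)$ | $SU(3)/SO(3)$ | 1 |
| $\mathrm{Herm}_3(\mathbb C)$ | $SU(3)$ | 1 |
| $\mathrm{Herm}_3(\mathbb H)$ | $SU(6)/USp(6)$ | 1 |
| $\mathrm{Herm}_3(\mathbb O)$ | $E_6/F_4$ | 1 |

In the second row the cubic is $xQ(v)$, with $Q$ a nondegenerate quadratic form on $\mathbb C^k$. Thus $Y_t\cong\{Q\neq0\}$. It retracts onto the closed $k$-manifold shown, which is orientable exactly when $k$ is even.

In the last four rows, $Y_t$ is a single orbit of the complexified group preserving the norm, and is the complexification of the compact symmetric space shown. That space is simply connected and has dimension $n-1$, so $\mu=1$.

For the magical algebras $\mathrm{Herm}_3(\mathbb A)$, Theorem 1 therefore gives a one-to-one correspondence, as GNP proposed. It can be written in closed form. Put $h=1+\frac12\dim\mathbb A$, and identify $y$ with an element of the algebra by the trace form. The Cayley-type identity [16, Ch. VII]

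$$(\partial_i\!\det)(\partial_y)\,(\det y)^j=j\,(j+h-1)\,y_i\,(\det y)^{j-1}$$

shows that $\mathrm{Ai}_\sigma$ is a constant multiple of $\lambda^{-n/3}\,{}_0F_1(h;-\mathrm i\det y/\lambda)$. Up to this constant, the state $z(t)\lambda^{m+n/3}$ gives

$$\Psi=\sum_\beta\frac{\partial_t^\beta z(t)}{\beta!}\,\partial_y^\beta\left[\frac{w^{m+|\beta|-1}}{\Gamma(m+|\beta|)}\;{}_1F_1\Big(1-m-|\beta|;\,h;\,\frac{\mathrm i\det y}{w}\Big)\right].$$

Every solution of class $(a,r)$ with $a\notin\mathbb Z$ is a unique convergent sum of these, over $m\in a+\mathbb Z$ bounded below.

The other rows behave differently. For the algebra $\mathbb R$, each state gives two independent solutions. For $\mathbb R\oplus\Gamma_{k-1,1}$ with $k\ge3$ odd, there is no nonzero solution of class $(a,r)$ with $a\notin\mathbb Z$.

## 5 Discussion

We have replaced the formal matrix element (1.2) by an exact correspondence for arbitrary special geometry. A solution is specified by one state for each vanishing cycle of the Yukawa cubic, and its radius of convergence is the smallest Borel radius of those states. Two questions remain.

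**Unbranched solutions for singular cubics.** When the cubic is singular, Theorem 1 does not classify the solutions holomorphic at $w=0$. These need not all have the form (2.6): the plane waves exist even when $\mu=0$. We expect the lower homology of $Y_t$ to enter their description, but we have not shown this.

**Selecting the physical solution.** Theorem 4 shows that the heat equation and modularity leave an infinite-dimensional space of exact solutions. A nonperturbative definition of the topological string must therefore impose more, such as boundary conditions at degenerations. The resurgence conjectures [7, 8] place the Borel singularities at integral periods. Since $w$ is the Borel variable, it is natural to try prescribing the singularities of $\Psi$ at these values of $w$. We do not know whether this determines a unique solution.

## A Estimates

For $x,x'\ge0$ and $\epsilon>0$, we use the standard Gamma function inequalities

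$$[x][x']\le[x+x']\le(1+\epsilon)^{x/3}(1+1/\epsilon)^{x'/3}\,[x][x']. \tag{A.1}$$

**Lemma 2.** *The operators $\mathcal U^{\pm1}$ preserve the property of having radius at least $r$.*

*Proof.* Each operator is a sum of terms

$$\frac{e_{k,\eta}(t)}{k!}\,\lambda^{-2k}\,u^{\eta+\beta}\,\frac{\partial_t^\beta}{\beta!}$$

up to sign. Here $e_{k,\eta}$ is the coefficient of $u^\eta$ in the $k$-th power of a holomorphic function vanishing to order four. Hence $|\eta|\ge4k$ and $|e_{k,\eta}|\le K^{|\eta|}$.

Put $j=|\eta|+|\beta|$. The term raises the weight by $\Delta=2j-6k\ge j/2$. By (2.7), and Cauchy's inequality on a smaller neighborhood, its contribution to the coefficient $(\alpha,m)$ is at most

$$K^{|\alpha|+j+1}\,\frac{[\,|\alpha|+j\,]\,[d-\Delta]}{k!}\,\rho^{-(d-\Delta)/3}.$$

Since $j=3k+\Delta/2$, the inequalities (A.1) give

$$[\,|\alpha|+j\,]\le2^{|\alpha|+j}\,[\,|\alpha|\,]\;k!\,[\Delta/2],\qquad [d-\Delta]\le\frac{[d]}{[\Delta/2]^2}.$$

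The contribution is therefore at most

$$K^{|\alpha|+1}\,[\,|\alpha|\,]\,[d]\,\rho^{-d/3}\cdot\frac{K^\Delta}{[\Delta/2]} .$$

The number of terms with given $\Delta$ grows polynomially, so the last factor is summable. This proves (2.7) with the same $\rho$. $\square$

**Lemma 3.** *For $a\notin\mathbb Z$, the map $\mathcal B$ is a bijection from series of radius at least $r$ onto functions that are holomorphic and satisfy (2.2) as in the definition of class $(a,r)$. For $a\in\mathbb Z$, it maps such series to functions holomorphic for $|w|<r$ and all $y$.*

*Proof.* Put $k=|\alpha|$, and let $a\notin\mathbb Z$. We claim that for every $\epsilon>0$,

$$K^{-k-1}(1+\epsilon)^{-d}\le\frac{|\Gamma(m)|\,[k]}{[d]}\le K^{k+1}(1+\epsilon)^d . \tag{A.2}$$

For $m\ge1$ we have $\Gamma(m)=[3m-3]$ and $(3m-3)+k=d+d_0-3$, so (A.1) applies. For $m\le0$, the reflection formula gives $|\Gamma(m)|=\pi/(|\sin\pi a|\,[-3m])$. Since $-3m+d=k-d_0$, (A.1) applies again. For the single value of $m$ in $(0,1)$, the difference $d-k$ is constant and the claim is immediate.

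Up to factors $K^{\pm(k+1)}$, $\alpha!$ equals $[k]^3$. By (A.2), the bound (2.7) for all $\rho<r$ is thus equivalent to

$$\left|\frac{\Phi_{\alpha,m}}{\alpha!\,\Gamma(m)}\right|\le\frac{K^{k+1}\rho^{-d/3}}{[k]}\qquad\text{for all }\rho<r. \tag{A.3}$$

The left side is the modulus of the coefficient of $\eta^\alpha v^d$ in

$$G(t,\eta,v)=v^{3-d_0}\,(\mathcal B\Phi)(t,v\eta,v^3).$$

By summation in one direction and Cauchy's inequality in the other, (A.3) says that $G$ is holomorphic for $|v|^3<r$, entire in $\eta$, and bounded by $Ke^{K|\eta|^3}$ on each smaller disc. This gives (2.2).

Conversely, suppose that $\Psi$ satisfies (2.2). For $d_0$ sufficiently negative, $v^{3-d_0}\Psi(t,v\eta,v^3)$ is single-valued and bounded near $v=0$. It is therefore a function $G$ of the above kind, and its Taylor coefficients define $\Phi$.

For $a\in\mathbb Z$, only the terms with $m\ge1$ survive in $\mathcal B\Phi$. They obey (A.3) as before, and they form an ordinary power series in $y$ and $w$, which converges for $|w|<r$. $\square$
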